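\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vm}{\mathbf{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
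\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Modular Invariance and the Enumeration of Morita Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Ming, Wang and Wu obtained integral identities for the modular invariants of several Morita contexts and proposed them as obstructions to realizing a modular invariant. We show that these identities hold for all modular invariants. We then refine them, using the braid group action, to an identity that counts the Morita contexts with a given modular invariant exactly. This is a necessary and sufficient linear criterion for realizability, valid for every complex modular fusion category. For a unitary category of global dimension $\mu$ and a modular invariant $Z=(z_{jk})$, the count is obtained on a sphere with $O(\Tr ZZ^t+\max z_{jk}^2\log\mu)$ punctures.
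\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modular invariants connect conformal field theory with subfactors, tensor categories and topological quantum field theory (TQFT). A Morita context $\cM$ of a modular fusion category $\cC$ determines a matrix $Z^{\cM}$ of non-negative integers that commutes with the modular data. A modular invariant of this form is called \emph{physical}. In this paper, we decide whether a modular invariant is physical, and count the Morita contexts that realize it, by the dimension of one explicit vector space.

We begin with some history. For quantum $\mathfrak{sl}_2$, the modular invariants follow the $A$-$D$-$E$ pattern of Cappelli, Itzykson and Zuber \cite{CIZ87}, and all are physical. B\"ockenhauer, Evans and Kawahigashi \cite{BEK99} constructed $Z^{\cM}$ by $\alpha$-induction and related its diagonal to the fusion rules of $\cM$; see \cite{KH26} for a recent treatment. A modular invariant $Z=(z_{jk})$ is physical exactly when the object
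\[
L_Z=\bigoplus_{j,k}z_{jk}\,X_j\boxtimes X_k^*
\]
of the Drinfeld center carries a Lagrangian algebra structure \cite{KR09,DMNO13,BKL15}. This is a system of quadratic equations, and it can fail to have a solution \cite{Dav16}. Lan, Wang and Wen \cite{LWW15} gave necessary numerical conditions, which are not sufficient \cite{Kaw15}.

Using the alterfold TQFT, Liu, Ming, Wang and Wu proved that physical modular invariants $Z^1,\dots,Z^n$ satisfy
\begin{equation}\label{eq:LMWW}
\sum_{j,k}\Big(\frac{\mu}{d_jd_k}\Big)^{n-2}\prod_{s=1}^n z^s_{jk}
=\dim\hom(\1,L_{Z^1}\otimes\cdots\otimes L_{Z^n}),
\end{equation}
together with three variants \cite[Theorem 7.2]{LMWW24}. Here $d_j$ is the dimension of $X_j$ and $\mu$ is the global dimension of $\cC$. They suggested these identities as obstructions, and reported that the unphysical examples they tried all pass. Theorem \ref{thm:verlinde} explains this: by the Verlinde formula, every modular invariant passes.

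The spaces in \eqref{eq:LMWW} do contain a complete obstruction, once their symmetries are used. An \emph{exponent} for $Z$ is a family $\vm=(m_{jk})$ of non-negative integers indexed by the support of $Z$. It is \emph{balanced} if every $m_{jk}$ is even and $m_{j^*k^*}=m_{jk}$. Put $|\vm|=\sum m_{jk}z_{jk}$, and let $\det^{\vm}(g)=\prod\det(g_{jk})^{m_{jk}}$ for $g\in\Aut(L_Z)=\prod\GL_{z_{jk}}(\bC)$. We write
\[
\hom(Y,L_Z^{\otimes|\vm|}\otimes W_1\otimes\cdots\otimes W_n)_{[\vm]}
\]
for the largest quotient of the hom-space on which $\Aut(L_Z)$ acts by $\det^{\vm}$ and on which all braids fixing each of the last $n$ endpoints act trivially.

\begin{theorem*}[Theorems \ref{thm:count} and \ref{thm:unitary}]
Suppose $\cC$ is a modular fusion category over $\bC$ and $Z$ is any modular invariant. There is an exponent $\vm_0$, depending only on $\cC$ and $Z$, such that the following hold for all balanced $\vm\ge\vm_0$.
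\begin{enumerate}
\item The number of equivalence classes of Morita contexts $\cM$ with $Z^{\cM}=Z$ is $\dim\hom(\1,L_Z^{\otimes|\vm|})_{[\vm]}$. In particular, $Z$ is physical if and only if this space is non-zero.
\item For all $n\ge0$ and all objects $Y,W_1,\dots,W_n$ of $\mathcal{Z(C)}$,
\begin{multline*}
\dim\hom(Y,L_Z^{\otimes|\vm|}\otimes W_1\otimes\cdots\otimes W_n)_{[\vm]}\\
=\sum_{\cM:\,Z^{\cM}=Z}\dim\Big(\hom(Y,A_{\cM})\otimes\bigotimes_{s=1}^n\hom(A_{\cM},W_s)\Big)^{\Aut(A_{\cM})},
\end{multline*}
where $A_{\cM}$ is the full center of $\cM$ and $\Aut(A_{\cM})$ is its group of algebra automorphisms.
\end{enumerate}
If $\cC$ is unitary, then (1) and (2) hold for every balanced $\vm$ with
\begin{equation}\label{eq:threshold}
m_{jk}\ge z_{jk}\big(25+2^{15}\,w_{jk}\log_2\mu\big),\qquad w_{jk}=\frac{z_{jk}d_jd_k}{\mu}.
\end{equation}
\end{theorem*}

Taking $W_s=L_{Z^s}$ in (2) gives an identity for multiple modular invariants that refines \eqref{eq:LMWW}. The weights $w_{jk}$ sum to $1$. Hence the least balanced exponent allowed by \eqref{eq:threshold} satisfies
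\[
|\vm|\le 27\Tr(ZZ^t)+2^{15}\max_{j,k}z_{jk}^2\,\log_2\mu .
\]
If $w_{jk}\log_2\mu\le2^{-15}$ for all $j,k$, then $\vm=26Z$ suffices, whatever the category.

Several earlier ideas enter. The model for the theorem is the Conway--Parker theorem on braid orbits of long tuples in a finite group \cite[Appendix]{FV91}, in the ring-theoretic form of Ellenberg, Venkatesh and Westerland \cite{EVW16}. Braid-invariant fusion states appear in Levin's discussion of gapped edges \cite{Lev13}. In higher genus, Romaidis and Runkel \cite{RR21} related Morita classes to mapping class group representations. Barbar \cite{Bar25} and Dymarsky and Shapere \cite{DS26} derived a weighted count of all Lagrangian algebras in the limit of infinite genus, assuming a spanning conjecture. Our count is unconditional, takes place in genus zero, and isolates a single $Z$. The proof of \eqref{eq:threshold} combines an uncertainty principle for a quantum Fourier transform, in the spirit of \cite{JLW16}, with an exclusion inequality for square Young diagrams.

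Section 2 collects notation and the known results we use. Section 3 extends \eqref{eq:LMWW} to all modular invariants. Section 4 gives a stabilization criterion. Section 5 proves the counting identity, and Section 6 proves the bound \eqref{eq:threshold}.

\section{Preliminaries}

\subsection{Modular Invariants}
Let $\cC$ be a modular fusion category over $\bC$ with simple objects $X_1=\1,\dots,X_r$. We normalize the $S$-matrix by $S_{1j}=d_j$, so that $(S^2)_{jk}=\mu\delta_{jk^*}$. A \emph{modular invariant} is a matrix $Z$ of non-negative integers that commutes with $S$ and $T$ and has $z_{11}=1$.

Put $\cB=\mathcal{Z(C)}=\cC\boxtimes\cC^{\mathrm{rev}}$, with braiding $c$. Its global dimension is $\mu^2$, and hom-spaces are taken in $\cB$ unless indicated. The characters of the fusion ring of $\cC$ are $\chi_j(X_a)=S_{ja}/d_j$. Those of $\cB$ are $\chi_{jk}=\chi_j\otimes\chi_k$.

\begin{lemma}\label{lem:L}
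Suppose $Z$ is a modular invariant. Then $\chi_{jk}(L_Z)=\mu z_{jk}/(d_jd_k)$. Moreover $\dim L_Z=\mu$, $L_Z^*\cong L_Z$ and $\FP L_Z\ge\FP\cC$.
\end{lemma}

\begin{proof}
Since $S_{b^*k}=\mu(S^{-1})_{bk}$, we have $d_jd_k\chi_{jk}(L_Z)=\mu(SZS^{-1})_{jk}=\mu z_{jk}$. The case $j=k=1$ gives the dimension. Self-duality holds because $Z$ commutes with $S^2$. Finally, $\FP=\chi_o$ on $\cC$ for some index $o$, so $\FP L_Z=\mu z_{oo}/d_o^2$. The identity matrix gives $\mu/d_o^2=\FP\cC$, and $z_{oo}\ge1$ since $L_Z\ne0$.
\end{proof}

\subsection{Morita Contexts and Lagrangian Algebras}
By a \emph{Morita context} we mean an indecomposable finite semisimple $\cC$-module category. An algebra $A$ in $\cB$ is \emph{connected \'etale} if it is commutative and separable and $\hom(\1,A)=\bC$. We use three known facts.

\begin{enumerate}
\item[(F1)] An algebra in $\cB$ has a largest nilpotent ideal. The quotient is a product of simple algebras with a semisimple module category \cite{CSZ25}, and is therefore separable \cite[Proposition 2.7]{DMNO13}.
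\item[(F2)] A connected \'etale algebra $A$ is simple, and its pairing $A\otimes A\to A\to\1$ is non-degenerate. Its local modules form a fusion category of Frobenius--Perron dimension $(\FP\cC/\FP A)^2$ \cite[Remark 3.4, Corollary 3.32]{DMNO13}. Thus $\FP A\le\FP\cC$. If equality holds, $A$ is called \emph{Lagrangian}, and every local module is a sum of copies of $A$.
\item[(F3)] The full center $\cM\mapsto A_{\cM}$ is a bijection from equivalence classes of Morita contexts to isomorphism classes of Lagrangian algebras. As an algebra in $\cC$, we have $A_{\cM}=\bigoplus_{M\in\Irr(\cM)}\underline{\End}(M)$ \cite[Section 4.2]{DMNO13}. There are finitely many classes \cite{ENO05}.
\end{enumerate}

The matrix $Z^{\cM}$ is defined by $A_{\cM}\cong L_{Z^{\cM}}$ as objects. If it is a modular invariant, then $\cM$ comes from a special symmetric Frobenius algebra \cite{KR09}. So the contexts we count are the spherical ones of \cite{LMWW24}.

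\subsection{Braid Coinvariants}
We allow infinite direct sums of objects of $\cB$. For $W\in\cB$, the sum of the braid coinvariants
\[
\sS(W)=\bigoplus_{N\ge0}(W^{\otimes N})_{B_N}
\]
is the free commutative algebra on $W$. That is, morphisms from $W$ to a commutative algebra extend uniquely to algebra maps on $\sS(W)$. In a commutative algebra $A$, one-sided ideals are two-sided, a nilpotent subobject generates a nilpotent ideal, and $\hom(\1,A)$ is an ordinary commutative ring that acts centrally.

Fix a modular invariant $Z$ and write
\[
L=L_Z=\bigoplus_X L_X,\qquad L_X=V_X\otimes X,\qquad z_X=\dim V_X,
\]
with $X\in\Irr(\cB)$. A \emph{color} is a simple object $X$ with $z_X>0$. Exponents are indexed by colors, and $\ve_X$ denotes a unit exponent. Inequalities between exponents, and addition of an integer, are entrywise. Put $G=\Aut(L)=\prod\GL(V_X)$.

Given $W_1,\dots,W_n$, put $W=L\oplus W_1\oplus\cdots\oplus W_n$. Let $\sK_{\vm}\subset\sS(W)$ be the part that has degree one in each $W_s$ and on which $G$ acts by $\det^{\vm}$. Let $\sT_{\vm}\subset\sS(L)$ be the same object for $n=0$. Since $G$ is reductive,
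\begin{equation}\label{eq:K}
\hom(Y,\sK_{\vm})=\hom(Y,L^{\otimes|\vm|}\otimes W_1\otimes\cdots\otimes W_n)_{[\vm]}.
\end{equation}

A basis of $V_X$ gives morphisms $\iota_{X,i}\colon X\to L$. Put $b^X_{ij}=(\iota_{X,i}\otimes\iota_{X^*,j})\mathrm{coev}_X$, regarded as an element of the ring $\hom(\1,\sS(L))$. Since $z_X=z_{X^*}$, we can form
\[
\delta_X=\det(b^X_{ij})_{i,j},\qquad \delta=\prod_X\delta_X .
\]
Then $\delta_X$ lies in $\sT_{\ve_X+\ve_{X^*}}$, and $\delta$ has the constant exponent $2$.

\section{Identities for Arbitrary Modular Invariants}

In this section, we remove the assumption of physicality from \cite[Theorem 7.2]{LMWW24}.

\begin{theorem}\label{thm:verlinde}
Suppose $Z^1,\dots,Z^n$ are modular invariants and $P=L_{Z^1}\otimes\cdots\otimes L_{Z^n}$. Then for every $Y\in\cB$,
\[
\dim\hom(Y,P)=\sum_{j,k}\chi_{jk}(Y^*)\Big(\frac{\mu}{d_jd_k}\Big)^{n-2}\prod_{s=1}^nz^s_{jk}.
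\]
In particular \eqref{eq:LMWW} holds, and, with $\mathrm{id}$ the identity matrix,
\begin{align*}
\sum_j(\mu/d_j^2)^{n-1}\prod_sz^s_{jj}&=\dim\hom(L_{\mathrm{id}},P),\\
\sum_j(\mu/d_j)^{n-2}\prod_sz^s_{j1}&=\mu^{-1}\sum_ad_a\dim\hom(\1\boxtimes X_a,P),\\
\sum_j(\mu/d_j)^{n-2}\prod_sz^s_{1j}&=\mu^{-1}\sum_ad_a\dim\hom(X_a\boxtimes\1,P).
\end{align*}
\end{theorem}

\begin{proof}
The relation $\sum_jd_jS_{ja}=\mu\delta_{a1}$ gives $\dim\hom(\1,E)=\mu^{-2}\sum_{j,k}d_j^2d_k^2\chi_{jk}(E)$ for all $E\in\cB$. Take $E=Y^*\otimes P$ and apply Lemma \ref{lem:L}. The special cases follow from the same lemma and the same relation.
\end{proof}

\begin{remark}
The last three identities correct the normalization of items (2)--(4) in the arXiv version of \cite[Theorem 7.2]{LMWW24}. For $n=1$ and $Z^1=\mathrm{id}$, the printed items (2) and (3) read $1=r$ and $\mu^{-1}=1$.
\end{remark}

\begin{remark}
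No condition on the matrices $S,T,Z$ alone characterizes physical invariants. Mignard and Schauenburg \cite{MS21} found modular categories $\cC_1,\cC_2$ with equal modular data that are not braided equivalent. A permutation matrix is physical exactly when it is induced by a braided autoequivalence \cite[Section 3]{DNO13}. So the flip of the two factors is physical for $\cC_1\boxtimes\cC_1$ and unphysical for $\cC_1\boxtimes\cC_2$.
\end{remark}

\section{Determinants and Stabilization}

In this section, we show that once multiplication by $\delta_X$ is surjective, it becomes bijective at about twice the exponent.

Let $\varepsilon_X\in V_X^{\otimes z_X}$ be the determinant tensor. We call $\sC_X=\varepsilon_X\otimes X^{\otimes z_X}\subset L^{\otimes z_X}$ a \emph{column}. Let $\sC_{\vm}$ be a tensor product, in any order, of $m_X$ columns of each color $X$. A \emph{type} is a highest weight $\lambda=(\lambda_X)$ of $G$, where $\lambda_X$ has $z_X$ rows.

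\begin{lemma}\label{lem:span}
Suppose that for every color $X$, all rows of $\lambda_X$ are at least $m_X$. Then the $\lambda$-isotypic part of $L^{\otimes N}$ lies in the sum of the braid translates of $\sC_{\vm}\otimes L^{\otimes(N-|\vm|)}$. In particular, $\sK_{\vm}$ is the image of $\sC_{\vm}\otimes W_1\otimes\cdots\otimes W_n$, and $\sT_{\va}\sK_{\vc}=\sK_{\va+\vc}$.
\end{lemma}

\begin{proof}
Braids act on the multiplicity spaces by permutations. By Schur--Weyl duality, the $\lambda_X$-isotypic part of $V_X^{\otimes|\lambda_X|}$ is irreducible under the product of $\GL(V_X)$ and the symmetric group. It meets the $\GL(V_X)$-stable subspace $\varepsilon_X^{\otimes m_X}\otimes V_X^{\otimes(|\lambda_X|-m_Xz_X)}$ non-trivially, so it lies in the span of the permutations of that subspace.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose $\vb\ge1$. If a morphism out of $\sT_{\va}\otimes\sT_{\vb}\otimes\sK_{\vc}$ factors through both $\sT_{\va+\vb}\otimes\sK_{\vc}$ and $\sT_{\va}\otimes\sK_{\vb+\vc}$, then it factors through $\sK_{\va+\vb+\vc}$.
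\end{lemma}

\begin{proof}
Put $\vm=\va+\vb+\vc$ and write
\[
\sC_{\va}\otimes\sC_{\vb}\otimes(\sC_{\vc}\otimes W_1\otimes\cdots\otimes W_n)=e\otimes D,
\]
where $e$ is the product of the determinant tensors. This divides the strands of $D$ into three groups. Let $\Gamma$ be the group of braids that preserve the colors and fix the last $n$ endpoints. The right $\Gamma$-module $E=\bigotimes_X(V_X^{\otimes m_Xz_X})^{\SL(V_X)}$ is generated by $e$. Hence
\[
\sK_{\vm}=E\otimes_{\bC\Gamma}D=D/\mathfrak aD,
\]
where $\mathfrak a$ is the annihilator of $e$. Let $\mathfrak a'$ be the right ideal generated by the elements of $\mathfrak a$ supported on the first two groups or on the last two groups. It suffices to prove $\mathfrak a'=\mathfrak a$. Let $e'$ be the class of $1$ in $\bC\Gamma/\mathfrak a'$.

We claim that each standard pure braid generator $A_{ij}$ fixes $e'$. This is clear unless $i$ is in the first group and $j$ is in the third. In that case choose a column in the second group with the color of $i$. Let $\pi$ exchange it with the column of $i$. There is a braid on the first two groups that induces $\pi$ and conjugates $A_{ij}$ to $A_{\pi(i)j}$. Indeed, both generators are conjugate by such braids to $A_{lj}$, where $l$ is the last strand of the second group, and $A_{lj}$ commutes with all braids on the strands before $l$. This braid fixes $e$, hence $e'$. Since $A_{\pi(i)j}$ also fixes $e'$, the claim follows.

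The pure braid group is normal, so $\Gamma$ acts on $\bC\Gamma/\mathfrak a'$ through a product of symmetric groups. By the presentation of Specht modules \cite[Section 7.4]{Ful97}, the annihilator of $\varepsilon_X^{\otimes m_X}$ in the group algebra of the symmetric group is generated by relations involving at most two consecutive columns. Since $\vb\ge1$, all these relations hold for $e'$. Thus $\mathfrak a'=\mathfrak a$.
\end{proof}

\begin{proposition}\label{prop:window}
Suppose $\va\ge2$ and $\sT_{\va}\subset\delta_X\sS(L)$ for every color $X$. Then $\delta\colon\sK_{\vm}\to\sK_{\vm+2}$ is an isomorphism for all $\vm\ge2\va+1$ and all $W_1,\dots,W_n$.
\end{proposition}

\begin{proof}
Put $\ve=\ve_X+\ve_{X^*}$. It suffices to treat $\delta_X\colon\sK_{\vm}\to\sK_{\vm+\ve}$. Taking $G$-isotypic parts gives $\sT_{\va}=\delta_X\sT_{\va-\ve}$. So our map is onto by Lemma \ref{lem:span}, and $\delta_X$ has sections $s\colon\sT_{\va}\to\sT_{\va-\ve}$ and $s'\colon\sK_{\va}\to\sK_{\va-\ve}$.

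Write $\vm+\ve=\va+\vb+\va$, so that $\vb\ge\ve+1$. We use elements to denote tensor factors; no braiding is involved. On $\sT_{\va}\otimes\sT_{\vb}\otimes\sK_{\va}$ we have
\[
s(x)\,y\,u=\delta_X\,s(x)\,y\,s'(u)=x\,y\,s'(u).
\]
By Lemma \ref{lem:glue}, this morphism descends to $\rho\colon\sK_{\vm+\ve}\to\sK_{\vm}$. On $\sT_{\va}\otimes\sT_{\vb-\ve}\otimes\sK_{\va}$, which maps onto $\sK_{\vm}$, we get $\rho(\delta_Xxyu)=s(x)(\delta_Xy)u=xyu$. So $\delta_X$ is injective.
\end{proof}

\section{Identities Counting Morita Contexts}

In this section, we verify the hypothesis of Proposition \ref{prop:window} for some $\va$ and compute the stable value. Unitarity is not assumed.

\subsection{Finiteness}
We need an analogue of the Hilbert--Noether theorem; see \cite{Ven15} for symmetric categories. The proof borrows the use of critical modules from noncommutative projective geometry \cite{ATV91}.

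\begin{lemma}\label{lem:finite}
Suppose $\sS$ is a graded commutative algebra with $\sS_0=\1$, generated by $\sS_1\in\cB$. Then $R=\hom(\1,\sS)$ is a finitely generated algebra, and $\hom(Y,\sS)$ is a finite $R$-module for every $Y\in\cB$.
\end{lemma}

\begin{proof}
It suffices to find $N$ with $\sS_N\subset R_+\sS$. Indeed, then $\sS_t=\sum_{i=1}^NR_i\sS_{t-i}$ for $t\ge N$, and both claims follow by semisimplicity.

Suppose there is no such $N$. By Zorn's lemma, $\sS/R_+\sS$ has a graded quotient $A$ with all $A_t\ne0$, in which every non-zero graded ideal contains $A_t$ for large $t$. Note that $\hom(\1,A_t)=0$ for $t>0$. Consider graded left $A$-modules modulo those of finite length. In this quotient category every shift $A(e)$ is simple.

Some simple object $Y$ occurs in $A$ in $h>\FP Y$ distinct degrees $e_1,\dots,e_h$. Multiplication gives non-zero morphisms $A\otimes Y\to A(e_i)$. If the $A(e_i)$ were pairwise non-isomorphic, then $A_t\otimes Y\to\bigoplus_iA_{t+e_i}$ would be onto for all $t$ beyond some $t_0$. With $\alpha=\inf_{t\ge t_0}\FP A_t\ge1$, this would give $\alpha\FP Y\ge h\alpha$, which is false.

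Hence there is a module isomorphism $u\colon A_{\ge t}\to A_{\ge t+p}$ of degree $p$, for some $t,p\ge1$. Put $I=A_{\ge t}$ and $I'=(1-u)I$. Then $A/I'$ is an algebra of finite length, and $I/I'\cong A_t\oplus\cdots\oplus A_{t+p-1}$. Since $I^2+I'=A_{\ge2t}+I'=I$, the ideal $I/I'$ is not nilpotent. By (F1), it maps onto a non-zero ideal of a product of simple algebras, so it contains a copy of $\1$. This contradicts $\hom(\1,I)=0$.
\end{proof}

Now let $\sS=\sS(W)$ and $R=\hom(\1,\sS)$. A morphism $f\colon W\to A$ to a connected \'etale algebra extends to $\phi_f\colon\sS\to A$. It therefore defines a homomorphism $R\to\bC$, written $t\mapsto t(f)$, with kernel $\mathfrak m_f$.

\begin{lemma}\label{lem:points}
\leavevmode
\begin{enumerate}
\item Every maximal ideal of $R$ has the form $\mathfrak m_f$. The ideal $\mathfrak m_f$ determines $I=\ker\phi_f$, and $I^h\subset\mathfrak m_f\sS\subset I$ for some $h$.
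\item If $f|_L$ is not injective, then $t(f)=0$ for all $t\in\hom(\1,\sT_{\vm})$ with $\vm\ge1$.
\item If $f|_L$ is injective, then it is an isomorphism, $A$ is Lagrangian and $\delta(f)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak m$ be maximal. By Lemma \ref{lem:finite}, $\sS/\mathfrak m\sS$ has finite length, and $\hom(\1,\sS/\mathfrak m\sS)=\bC$. Let $I\subset\sS$ be the preimage of its largest nilpotent ideal. By (F1), $\sS/I$ is connected \'etale, which gives an $f$ with $\mathfrak m_f=\mathfrak m$. For any such $f$, the subobject $\phi_f(I)$ is nilpotent, hence zero. So $\ker\phi_f=I$, as $\sS/I$ is simple.

(2) Let $g\in G$ multiply a simple summand of $\ker f|_L$ by $2$ and fix a complement. Then $t(f)=t(f\circ g)=\det^{\vm}(g)\,t(f)$, and $\det^{\vm}(g)\ne1$.

(3) This follows from Lemma \ref{lem:L} and (F2), since $(b^X_{ij}(f))$ is the matrix of the pairing between $\hom(X,A)$ and $\hom(X^*,A)$.
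\end{proof}

\begin{corollary}\label{cor:exists}
There is an exponent $\va\ge2$ with $\sT_{\va}\subset\delta\sS(L)$.
\end{corollary}

\begin{proof}
Take $W=L$. The sum $\sT$ of the $\sT_{\vm}$ over constant exponents is generated in degree one by Lemma \ref{lem:span}. By Lemma \ref{lem:finite}, it is finite over a ring generated by finitely many homogeneous $t\in\hom(\1,\sT)$ of positive degree. By Lemma \ref{lem:points} and the Nullstellensatz, a power of each $t$ lies in $\delta R$.
\end{proof}

\subsection{The Stable Value}
Let $\mathcal A$ be a set of representatives of the Lagrangian algebras whose underlying object is isomorphic to $L$. For $A\in\mathcal A$, let $\cO_A$ be the ring of polynomial functions on $\hom(W,A)$. The maps $\phi_f$ combine to an algebra map $\sS\to\cO_A\otimes A$.

If $R_+$ vanishes at $f$, then $f(W)$ is nilpotent by Lemma \ref{lem:finite}, so $f=0$. By the graded Nakayama lemma, $\cO_A$ is therefore finite over $R$. In particular $\Aut(A)$ is finite, since the orbit of a surjective $f$ is free and lies over one maximal ideal.

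\begin{proposition}\label{prop:local}
The map
\[
\Psi\colon\sS[\delta^{-1}]\to\prod_{A\in\mathcal A}\big(\cO_A[\delta^{-1}]\otimes A\big)^{\Aut(A)}
\]
is an isomorphism.
\end{proposition}

\begin{proof}
After applying $\hom(Y,-)$, both sides are finite $R[\delta^{-1}]$-modules. So we may complete at a maximal ideal $\mathfrak m\not\ni\delta$. By Lemma \ref{lem:points}, $\mathfrak m=\mathfrak m_f$, where $f\colon W\to A$ has $A\in\mathcal A$ and $f|_L$ invertible. If $f'\colon W\to A'$, with $A'\in\mathcal A$, gives the same ideal, then $\phi_f$ and $\phi_{f'}$ are onto and have the same kernel $I$. So the points over $\mathfrak m$ form one free $\Aut(A)$-orbit.

Let $\mathfrak n\subset\cO_A$ be the maximal ideal of $f$. The completion of the right side is the $\mathfrak n$-adic completion of $\cO_A\otimes A$. That of the left side is the $I$-adic completion of $\sS$. It remains to show that $\gr_I\sS\to\gr_{\mathfrak n}\cO_A\otimes A$ is an isomorphism.

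By commutativity, $I/I^2$ is a local $A$-module. So $I/I^2=V\otimes A$ for a finite-dimensional vector space $V$, by (F2). As $A$ is separable, its Hochschild cohomology vanishes in positive degrees. Hence $\sS/I^2\to A$ has an algebra section, and every derivation $A\to A$ is inner, thus zero. It follows that restriction to $I$ identifies the derivations $\sS\to A$ along $\phi_f$ with $\hom_A(I/I^2,A)$.

These derivations are the algebra maps $\sS\to A\otimes\bC[\epsilon]/(\epsilon^2)$ that lift $\phi_f$. By freeness, they correspond to $\hom(W,A)=(\mathfrak n/\mathfrak n^2)^*$. Thus $I/I^2\to\mathfrak n/\mathfrak n^2\otimes A$ becomes an isomorphism under $\hom_A(-,A)$, and so it is an isomorphism. Finally, consider
\[
\operatorname{Sym}(V)\otimes A\to\gr_I\sS\to\gr_{\mathfrak n}\cO_A\otimes A .
\]
The first map is onto and the composite is an isomorphism. Hence so is the second map.
\end{proof}

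\begin{theorem}\label{thm:count}
Suppose $\va\ge2$ satisfies $\sT_{\va}\subset\delta_X\sS(L)$ for all colors $X$; such an exponent exists. Then for every balanced $\vm\ge2\va+1$ and all $Y,W_1,\dots,W_n\in\cB$,
\begin{multline*}
\hom(Y,L^{\otimes|\vm|}\otimes W_1\otimes\cdots\otimes W_n)_{[\vm]}\\
\cong\bigoplus_{\cM:\,Z^{\cM}=Z}\Big(\hom(Y,A_{\cM})\otimes\bigotimes_{s=1}^n\hom(A_{\cM},W_s)\Big)^{\Aut(A_{\cM})}.
\end{multline*}
In particular, $\dim\hom(\1,L^{\otimes|\vm|})_{[\vm]}$ is the number of equivalence classes of Morita contexts with modular invariant $Z$.
\end{theorem}

\begin{proof}
Existence is Corollary \ref{cor:exists}. By Proposition \ref{prop:window}, $\sK_{\vm}$ is the part of $\sS[\delta^{-1}]$ of weight $\det^{\vm}$ and of degree one in each $W_s$. We compute it with Proposition \ref{prop:local}.

Identify $A\in\mathcal A$ with $L$ as an object. The locus $\delta\ne0$ in $\hom(W,A)$ is then $G\times\prod_s\hom(W_s,A)$. So the relevant part of $\cO_A[\delta^{-1}]$ is
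\[
\bC\,{\det}^{\vm}\otimes\bigotimes_s\hom(W_s,A)^*,
\]
and $\hom(W_s,A)^*\cong\hom(A,W_s)$ by the trace pairing. An algebra automorphism $g$ of $A$ preserves the pairing in (F2), so $\det(g_X)\det(g_{X^*})=1$. As $\vm$ is balanced, $\Aut(A)$ acts trivially on $\bC\det^{\vm}$. Now apply \eqref{eq:K} and (F3).
\end{proof}

\begin{remark}
One implication holds below the threshold too. If $Z$ is physical and $\vm$ is any balanced exponent, then $\prod_X\delta_X^{m_X/2}$ is a non-zero element of $\hom(\1,L^{\otimes|\vm|})_{[\vm]}$, by Lemma \ref{lem:points}(3).
\end{remark}

The first case with an extra insertion counts algebras instead of Morita classes.

\begin{corollary}
Suppose $\vm$ is as in Theorem \ref{thm:count}. Then $\dim\hom(\1,L^{\otimes|\vm|}\otimes L_{\mathrm{id}})_{[\vm]}$ is the number of isomorphism classes of separable algebras $Q$ in $\cC$ with $\hom_{\cC}(\1,Q)=\bC$ and with modular invariant $Z$.
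\end{corollary}

\begin{proof}
The object $L_{\mathrm{id}}$ is induced from the unit of $\cC$. So $\hom(A_{\cM},L_{\mathrm{id}})$ is dual to $\hom_{\cC}(\1,A_{\cM})$, which by (F3) is the permutation representation of $\Aut(A_{\cM})$ on $\Irr(\cM)$. Objects $M,M'$ in one orbit have isomorphic internal endomorphism algebras. Conversely, such an isomorphism gives a module autoequivalence sending $M$ to $M'$, and hence an automorphism of $A_{\cM}$ doing the same. So the orbits correspond to the algebras $Q$ with module category $\cM$.
\end{proof}

\section{The Unitary Threshold}

In this section $\cC$ is unitary, and we find an explicit $\va$ for Theorem \ref{thm:count}. The case $\cC=\mathrm{Vec}$ is trivial, so we assume $\mu\ge2$. We take the bases of the $V_X$ orthonormal and put $w_X=z_Xd_X/\mu$, so that $\sum_Xw_X=1$.

\subsection{Local Projections and the Fourier Transform}
For a family $K^U\in\End(U\otimes E)$ indexed by all $U\in\Irr(\cB)$, put
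\[
\bE(K)=\sum_Ud_U\ptr_U(K^U)\in\End(E).
\]
Here $\ptr_U$ is the unnormalized partial trace, so $\bE$ closes the $U$-strand with the Kirby color. We use the same symbol for families in $\End(E\otimes U)$. The map $\bE$ is positive.

Let $J$ be a list of objects, thought of as strands, with tensor product $E$. Let $\Pi(J)\in\End(E)$ be the orthogonal projection onto the subobject fixed by all pure braids. Any braid conjugates $\Pi(J)$ to the projection of the permuted list. Define
\[
\Lambda_J=\bE\big(\Pi(U,J)\big)=\bE\big(\Pi(J,U)\big).
\]
The two expressions agree by sweeping the closed strand over the coupon. We have $\Lambda_\emptyset=\mu^2$, and $0\le\Lambda_{J'}\le\Lambda_J$ when $J'$ is obtained by adding strands at either end of $J$. Identity factors are omitted from the notation.

Write $\sigma_i$ for the braiding of the $i$-th and $(i+1)$-st factors. For a simple object $X$, define
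\[
\cF_J^X=\mu^{-1}\,\bE\big(\sigma_1(1_X\otimes\Pi(U,J))\sigma_1\big)\in\End(X\otimes E).
\]
In this diagram the closed $U$-strand encircles $X$. We write $\cF_J$ for the family $(\cF_J^X)_X$.

\begin{lemma}\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item $\bE(\cF_J^\dagger\cF_J)=\Lambda_J$.
\item $\mu\re\cF_J^X\ge2\Lambda_{(X,J)}-\Lambda_J$.
\item Suppose $U_0$ is simple. Let $p^X$ be the projection onto the $\1$-isotypic part of $X\otimes U_0$, and put $\widetilde\cF^X=c_{U_0,X}(1_{U_0}\otimes\cF_J^X)c_{U_0,X}^{-1}$. Then $\bE(p)=1$ and $\bE(p\widetilde\cF)=(\cF_J^{U_0})^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the unitarity of the $S$-transformation of the punctured torus \cite[Appendix E]{Kit06}. Explicitly, the Kirby-colored $X$-circle encloses two oppositely oriented strands $U,U'$. By the killing property, it equals $\delta_{UU'}\mu^2/d_U$ times a cup and a cap. What remains is $\bE(\Pi(U,J)^2)$.

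(2) Write $1_X\otimes\Pi(U,J)=\Pi(X,U,J)+P$, where $P$ is a projection. For all choices of signs, $\sigma_1^{\pm1}\Pi(X,U,J)\sigma_1^{\pm1}=\Pi(U,X,J)$. Hence $\mu\cF_J^X=\Lambda_{(X,J)}+\bE(\sigma_1P\sigma_1)$. For opposite signs the closed strand pulls off $X$, so $\bE(\sigma_1^{\mp1}P\sigma_1^{\pm1})=\Lambda_J-\Lambda_{(X,J)}$. Expanding
\[
\bE\big((\sigma_1+\sigma_1^{-1})P(\sigma_1+\sigma_1^{-1})\big)\ge0
\]
gives $\re\bE(\sigma_1P\sigma_1)\ge\Lambda_{(X,J)}-\Lambda_J$.

(3) Only $X=U_0^*$ contributes, and there $\ptr_Xp^X=1/d_X$. Work on $U\otimes X\otimes U_0\otimes E$, and let $\Pi$ be $\Pi(U,J)$ acting on the last two factors. By the braid relation,
\[
\mu\widetilde\cF^X=\bE(\sigma_2\sigma_1\sigma_2\,\Pi\,\sigma_2\sigma_1^{-1}\sigma_2^{-1})=\bE(\sigma_1\sigma_2\,\Pi\,\sigma_2^{-1}\sigma_1).
\]
Since $U$ braids trivially with $\1$, we have $p\sigma_1\sigma_2=p\sigma_1^{-1}\sigma_2^{-1}$. After this substitution the closed strand pulls off $X$. Thus $p^X\widetilde\cF^X=p^X(1_X\otimes(\cF_J^{U_0})^\dagger)$, and we apply $\bE$.
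\end{proof}

Rotating the diagram of $\cF_J^X$ about the vertical axis gives an operator on $E\otimes X$, built from $\Pi(J,U)$. We call it the \emph{mirror} of $\cF_J^X$. It satisfies (1) and (2) by the same proofs.

\subsection{An Exclusion Inequality}
A \emph{square} of color $X$ is the subobject $\Sigma_X\subset L_X^{\otimes z_X^2}$ that is fixed by all braids and on which $\GL(V_X)$ acts by $\det^{z_X}$. We regard it as occupying $z_X^2$ strands.

A \emph{state} is a morphism $v$ from some object to a tensor product of squares and further strands, which is fixed by all pure braids and has $\Tr(v^\dagger v)=1$. Let $O$ be an endomorphism of the tensor product of an ordered list of these strands. Put
\[
\omega(O)=\Tr\big(v^\dagger\beta^{-1}(O\otimes1)\beta v\big),
\]
where $\beta$ is a braid bringing the list to the front. By pure braid invariance, this does not depend on $\beta$. Operators involving $X$ act on a strand $L_X$ as the identity on $V_X$.

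For $z_X=1$, the next lemma is a monogamy inequality, related to the operator form of weak monotonicity in \cite{LKH23}. The square shape produces the factor $z_X$.

\begin{lemma}\label{lem:pauli}
Suppose $v$ is a state and $E,E'$ are the tensor products of two disjoint lists of its strands. Suppose that for each color $X$ there is a square of color $X$ disjoint from both lists. Then for all families $Q^X\in\End(E\otimes X)$ and $R^X\in\End(X\otimes E')$,
\[
2\sum_Xz_Xd_X\big|\omega(Q^XR^{X\dagger})\big|\le\omega\big(\bE(Q^\dagger Q)\big)+\omega\big(\bE(R^\dagger R)\big).
\]
Here $Q^XR^{X\dagger}$ acts on $E\otimes X\otimes E'$, and the middle strand belongs to that square.
\end{lemma}

\begin{proof}
Fix a color $X$. Put $z=z_X$ and $H=L_X^{\otimes(z^2-1)}$. Let $a_i\colon\Sigma_X\to X\otimes H$ and $a_i'\colon\Sigma_X\to H\otimes X$ apply $\iota_{X,i}^\dagger$ to the first and to the last strand. By braid invariance, $a_i'=c_{X,H}a_i=c_{H,X}^{-1}a_i$. We first show that
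\[
C=\sum_i(a_i^\dagger\otimes1_X)(1_X\otimes a_i')\colon X\otimes\Sigma_X\to\Sigma_X\otimes X
\]
has norm at most $1/z$.

On $X\otimes L_X^{\otimes z^2}$, number the strands of the square from $1$, and let $q$ project onto $X\otimes\Sigma_X$. Let $s_1$ act by $c_{X,X}$ on $X$ and the first strand, and by the identity on multiplicity spaces. By naturality, $c_{X,\Sigma_X}^{-1}C=qs_1^\dagger q$. Put $s_{j+1}=\sigma_js_j\sigma_j^{-1}$. The $s_j$ are unitary, and $qs_jq=qs_1q$.

Let $F_{ij}$ exchange the multiplicity spaces of strands $i$ and $j$. For $i<j$, conjugation by $(\sigma_{i-1}\cdots\sigma_1)(\sigma_{j-1}\cdots\sigma_2)$ sends $(s_1,s_2)$ to $(s_i,s_j)$. The braid relation gives $s_1^\dagger s_2=\sigma_1F_{12}s_1\sigma_1^{-2}$. Therefore
\[
qs_i^\dagger s_jq=qF_{12}s_1q=qF_{1l}s_1q\qquad(2\le l\le z^2).
\]
In terms of matrix units, $F_{1l}=\sum_{a,b}e_{ab}^{(1)}e_{ba}^{(l)}$. On the square, $\sum_le_{ba}^{(l)}=z\delta_{ab}$, while $\sum_{a,b}e_{ab}e_{ba}=z$. Hence $\sum_{l\ge2}F_{1l}q=0$, and so $qs_i^\dagger s_jq=0$ for $i\ne j$. It follows that $\|\sum_js_jq\|\le z$, and thus $\|C\|\le z/z^2=1/z$.

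Now order the strands as $E\otimes\Sigma_X\otimes E'$, with all others on the right. Then
\[
\omega(Q^XR^{X\dagger})=\sum_i\big\langle a_iv,\;Q^X\,c_{H,X}\,R^{X\dagger}\,a_i'v\big\rangle .
\]
Bend the lower $X$-legs of $Q^X$ and $R^X$ upward to obtain
\[
\widehat Q\colon E\to E\otimes X\otimes X^*,\qquad\widehat R\colon E'\to X^*\otimes X\otimes E'.
\]
In the diagram, slide $Q^X$ down along $E$ and $R^{X\dagger}$ up along $E'$. The expression becomes $\langle\widehat Rv,O\widehat Qv\rangle$. Here $O\colon X\otimes X^*\otimes\Sigma_X\to\Sigma_X\otimes X^*\otimes X$ is the diagram of $C$ with one $X^*$-strand passing under it. So $O$ is $C\otimes1_{X^*}$ up to unitary braidings. We conclude that
\[
2z\big|\omega(Q^XR^{X\dagger})\big|\le\|\widehat Qv\|^2+\|\widehat Rv\|^2
=\omega\big(\ptr_X Q^{X\dagger}Q^X\big)+\omega\big(\ptr_X R^{X\dagger}R^X\big).
\]
Multiply by $d_X$ and sum over the colors.
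\end{proof}

Taking $Q^X=\Pi(J,X)$ and $R^X=\Pi(X,J')$, which fix the state, we obtain
\begin{equation}\label{eq:lower}
\omega(\Lambda_J)+\omega(\Lambda_{J'})\ge2\mu
\end{equation}
whenever $J,J'$ are disjoint and leave one square of each color unused.

\subsection{Vacuum Pairs}
Put
\[
\kappa=\lceil32\ln(5\mu^3)\rceil,\qquad c_X=\lceil32\kappa w_X\rceil,\qquad n_X=4c_X+6 .
\]
Let $H_N\subset L^{\otimes N}$ be the subobject fixed by $B_N$.

\begin{proposition}\label{prop:key}
Suppose $U_0$ is simple and $u\colon Y\to U_0\otimes H_N$ is non-zero and fixed by all pure braids on the $N+1$ strands. Suppose that in every type $\lambda$ occurring in $u$, all rows of $\lambda_X$ are at least $n_Xz_X$, for each color $X$. Then $u$ has a non-zero component in which $U_0$ and the first strand fuse to $\1$.
\end{proposition}

\begin{proof}
Suppose not. Divide an initial segment of the $L$-strands into $n_X$ blocks of length $z_X^2$ for each color $X$. Project each block onto the $\det^{z_X}$-part of $L_X^{\otimes z_X^2}$. The result is non-zero by Lemma \ref{lem:span}. The projection acts only on multiplicity spaces, so it commutes with pure braids and with the braids inside a block. After normalizing, we obtain a state $v$ with $n_X$ squares of color $X$. It is invariant under braids that exchange two squares of the same color. Moreover, the projection $p^X$ of Lemma \ref{lem:fourier}(3), applied to $U_0$ and any strand of a square, annihilates it.

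Let $\vk\le\vc+1$, where $\vc=(c_X)$. Choose disjoint lists $J,J'$, each consisting of the strands of $k_X$ squares of each color $X$. By exchange invariance, the numbers
\[
\ell(\vk)=\omega(\Lambda_J),\qquad\Phi(\vk)=\omega(\Lambda_J\otimes\Lambda_{J'})
\]
do not depend on the choices. We will show that $\ell(\vk)<\mu+1/10$ for some $\vk$, and then that this is impossible.

\emph{Step 1: lower bounds.} By \eqref{eq:lower}, $\ell(\vk)\ge\mu$. Consider a region made of $J$, $J'$ and one more square of each color. Inequality \eqref{eq:lower} holds for all states on this region. So the compression of $\Lambda_J+\Lambda_{J'}-2\mu$ to the pure braid invariants in the product of these squares is positive. Since $n_X=2(2(c_X+1)+1)$, there are two disjoint such regions. The tensor product of the two positive compressions has expectation $4(\Phi-2\mu\ell+\mu^2)$. Hence
\begin{equation}\label{eq:Phi}
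\Phi(\vk)-\mu^2\ge2\mu\big(\ell(\vk)-\mu\big)\ge0 .
\end{equation}

\emph{Step 2: adding a square.} Let $\vk\le\vc$ and $\Delta_X=\Phi(\vk)-\Phi(\vk+\ve_X)\ge0$. We claim that
\begin{equation}\label{eq:drop}
\sum_Xw_X\Delta_X\ge\tfrac1{16}\big(\Phi(\vk)-\mu^2\big).
\end{equation}
Let $Q^X$ be the mirror of $\cF_J^X$ and let $R^X=\cF_{J'}^X$. Lemmas \ref{lem:pauli} and \ref{lem:fourier}(1) give
\begin{equation}\label{eq:upper}
\sum_Xw_X\,\mu^2\re\omega(Q^XR^{X\dagger})\le\mu\,\ell(\vk).
\end{equation}
To estimate the left side from below, let $E,E'$ be the tensor products of $J,J'$. Define
\[
x\colon E\otimes X\otimes E'\to\bigoplus_{U,U'}E\otimes U\otimes U^*\otimes X\otimes U'^*\otimes U'\otimes E'
\]
as $\sqrt{d_Ud_{U'}}$ times two cups, followed by $\Pi(J,U)$ and $\Pi(U',J')$. Let $M$ and $M'$ be the double braidings of $X$ with $U^*$ and with $U'^*$, with the signs of the clasps in $Q^X$ and $R^X$. Reading off the diagrams,
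\begin{gather*}
x^\dagger x=\Lambda_J\otimes\Lambda_{J'},\qquad x^\dagger MM'^\dagger x=\mu^2Q^XR^{X\dagger},\\
x^\dagger Mx=\mu Q^X\otimes\Lambda_{J'},\qquad x^\dagger M'x=\Lambda_J\otimes\mu R^X .
\end{gather*}
By Lemma \ref{lem:fourier}(2),
\[
x^\dagger(1-\re M')x\le2\Lambda_J\otimes\big(\Lambda_{J'}-\Lambda_{(X,J')}\big).
\]
The strand $X$ belongs to a square, and $\Lambda$ decreases when strands are added. So $\omega(\Lambda_J\otimes\Lambda_{(X,J')})\ge\Phi(\vk+\ve_X)$, and the right side has expectation at most $2\Delta_X$. The same holds for $M$. Any two unitaries satisfy
\[
1-\re(MM'^\dagger)\le2(1-\re M)+2(1-\re M').
\]
Therefore $\mu^2\re\omega(Q^XR^{X\dagger})\ge\Phi(\vk)-8\Delta_X$. Insert this into \eqref{eq:upper}, and use $\mu\ell\le(\Phi+\mu^2)/2$ from \eqref{eq:Phi}. This proves \eqref{eq:drop}.

\emph{Step 3: a greedy choice.} Start from $\vk=0$, where $\Phi=\mu^4$. Suppose $\vk\le\vc$ and $\sum_Xk_X<\kappa$. The colors with $k_X=c_X$ have total weight less than $1/32$. By \eqref{eq:Phi}, each has $\Delta_X\le\Phi(\vk)-\mu^2$. So by \eqref{eq:drop}, some color with $k_X<c_X$ has $\Delta_X\ge(\Phi(\vk)-\mu^2)/32$. Replace $\vk$ by $\vk+\ve_X$. After $\kappa$ steps we reach $\vk\le\vc$ with $\Phi(\vk)-\mu^2<e^{-\kappa/32}\mu^4\le\mu/5$. By \eqref{eq:Phi},
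\[
\eta:=\ell(\vk)-\mu<1/10 .
\]

\emph{Step 4: the extra strand.} Take $J,J'$ for this $\vk$. Apply Lemma \ref{lem:pauli} to the lists $J$ and $(U_0,J')$, with
\[
Q^X=\Pi(J,X),\qquad R^X=\widetilde\cF^X-p^X,
\]
where $\widetilde\cF$ is formed from $\cF_{J'}$. The operator $Q^X$ fixes the state and $p^X$ annihilates it. So Lemma \ref{lem:fourier}(2) and Step 1 give
\[
\re\omega(Q^XR^{X\dagger})=\re\omega(\cF_{J'}^X)\ge\frac{2\ell(\vk+\ve_X)-\ell(\vk)}{\mu}\ge\frac{\mu-\eta}{\mu}.
\]
By \eqref{eq:lower}, $\omega(\Lambda_{(U_0,J')})\ge\mu-\eta$. Hence $\re\omega(\cF_{J'}^{U_0})\ge1-3\eta/\mu$, again by Lemma \ref{lem:fourier}(2). Parts (1) and (3) of that lemma now yield
\[
\omega\big(\bE(R^\dagger R)\big)=\ell(\vk)+1-2\re\omega(\cF_{J'}^{U_0})\le\mu-1+7\eta .
\]
Thus Lemma \ref{lem:pauli} gives $2(\mu-\eta)\le(\mu+\eta)+(\mu-1+7\eta)$, that is, $\eta\ge1/10$. This contradicts Step 3.
\end{proof}

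\begin{theorem}\label{thm:unitary}
Suppose $\cC$ is unitary. Then the conclusion of Theorem \ref{thm:count} holds for every balanced $\vm$ with $m_X\ge z_X(25+2^{15}w_X\log_2\mu)$ for all colors $X$.
\end{theorem}

\begin{proof}
Put $a_X=(n_X+2)z_X$. We show that $\sT_{\va}\subset\delta_X\sS(L)$ for each color $X$.

Identify the degree $N$ part of $\sS(L)$ with $H_N$ by orthogonal projection. The adjoint of multiplication by $b^X_{ij}$ is then the contraction $b_{ij}^{X\dagger}$ of two adjacent strands. By braid invariance their position does not matter, and these contractions commute. It suffices to prove that $\det(b_{ij}^{X\dagger})v\ne0$ for every non-zero $v\colon Y\to H_{|\va|}$ of weight $\det^{\va}$.

Put $z=z_X$. Contract the multiplicity spaces of the first $z$ strands of $v$ with $\varepsilon_X$. By Lemma \ref{lem:span}, we get a non-zero morphism $u_0\colon Y\to X^{\otimes z}\otimes H_{|\va|-z}$. We construct non-zero morphisms
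\[
u_t\colon Y\to X^{\otimes(z-t)}\otimes H_{|\va|-z-t},\qquad 0\le t\le z,
\]
by capping the last $X$-strand with the first $L$-strand through some $\iota_{X^*,j_t}^\dagger$.

Suppose $u_t$ is constructed and $t<z$. It is a linear combination of morphisms obtained from braid-invariant contractions of $v$ by applying maps $\iota_{X,i}^\dagger$ to the first strands. So it is fixed by all pure braids. Its types occur in $\det^{\va}\otimes(V_X^*)^{\otimes z}\otimes(V_{X^*}^*)^{\otimes t}$. Hence for every color $X'$, their rows are at least $a_{X'}-2z_{X'}=n_{X'}z_{X'}$. Bend all but the last $X$-strand into the source, and apply Proposition \ref{prop:key} with $U_0=X$. This gives an index $j_{t+1}$ for which $u_{t+1}\ne0$.

Up to a non-zero scalar, $u_z=\det(b^{X\dagger}_{i,j_t})_{i,t}\,v$. Since $u_z\ne0$, the indices $j_t$ are distinct, and $\det(b_{ij}^{X\dagger})v\ne0$.

So Theorem \ref{thm:count} applies to $\va$. For $\mu\ge2$ we have $\kappa\le120\log_2\mu$, and therefore
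\[
2a_X+1\le(8c_X+17)z_X\le(25+256\kappa w_X)z_X\le(25+2^{15}w_X\log_2\mu)z_X .\qedhere
\]
\end{proof}

\begin{remark}
Two questions remain open here. Without unitarity, Theorem \ref{thm:count} gives a threshold but no estimate for it. In the unitary case, we do not know whether the logarithmic term can always be dropped. It matters only for colors whose weight $w_X$ exceeds a constant multiple of $1/\log\mu$.
\end{remark}

\end{document}
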